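# Subharmonic entrainment and limit cycle quenching by high frequency excitation at arbitrary damping: An exact partition of motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the van der Pol–Mathieu–Duffing oscillator under a fast force $A\Omega^2\cos\Omega t$. The known thresholds for its Hopf bifurcation and its (1:2) entrainment rest on the inertial approximation, which requires a damping $\gamma\ll\Omega$. We replace this approximation by an exact change of variables. This yields theorems on all solutions of the original equation, uniformly for $\kappa=\gamma/\Omega$ in any bounded range. The limit cycle is quenched above a critical amplitude $A_c(\kappa)$, which equals $\sqrt2$ at $\kappa=0$ and is asymptotic to the Cartwright–Littlewood value $2\kappa/3$ for large $\kappa$. The bifurcation is supercritical for every $\kappa$. Near it, the fast drive multiplies the stiffness by a factor $\Lambda(\kappa)$ that grows exponentially with $\kappa$ and is absent from the inertial approximation. For weak parametric driving we obtain separate thresholds for the existence of entrained oscillations and for the destabilization of the quenched state. The previously reported threshold is the $\kappa=0$ case of the second one.

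## 1. Introduction

A fast periodic force can change the slow behaviour of a nonlinear system. Vibrational resonance is a familiar example, with applications from mechanics to neuronal networks [1,2]. The standard tool is Blekhman's direct partition of motion [3]. It is usually combined with the inertial approximation, in which the fast part of the motion is that of a free mass.

In self-excited oscillators the fast force also changes the damping. The van der Pol–Mathieu–Duffing (VMD) oscillator combines self-excitation, parametric driving and cubic stiffness. The (1:2) resonance of such systems has been analysed by averaging [4,5], and frequency locking under fast excitation was studied by Belhaq and Fahsi [6]. The closest work to ours is that of Roy, Das and Banerjee [7]. Using the inertial approximation and the renormalization group (RG), they predicted a supercritical Hopf bifurcation at $A=\sqrt2$ and a parametric threshold $h_{th}$ for entrainment. The same Hopf condition is used in recent work on nonlinear energy sinks [8]. The derivations in [7,8] are formal and assume $\gamma\ll\Omega$.

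The opposite limit, $\gamma\to\infty$ at fixed $\Omega$, is classical for the van der Pol equation without Mathieu and Duffing terms. There a single periodic response attracts all motions when $A>2\gamma/(3\Omega)$ [9,10]. It is also known that strong damping [11] and a prescribed fast modulation of the damping [12] alter vibrational effects. We know of no result that connects the two quenching thresholds, or that describes subharmonic entrainment between them.

In this article we treat the whole range $\gamma=O(\Omega)$ with one method. We derive an effective equation, with an error bound, that eventually governs every solution near the threshold (Theorem 1). We then prove the global quenching threshold (Theorem 2), the supercritical bifurcation (Theorem 3) and the entrainment thresholds (Theorem 4). Section 6 shows how the two classical limits are joined. All results are analytical.

## 2. The model

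We consider

$$\ddot x+\gamma(px^2-q)\dot x+\omega_0^2(1+h\cos\omega_pt)x+\alpha x^3=g\cos\Omega t,\tag{1}$$

with $p,q>0$. We measure $x$ in units of $\sqrt{q/p}$ and rename $\gamma q$ and $\alpha q/p$ as $\gamma$ and $\alpha$. We may then take $p=q=1$ and $g=A\Omega^2$. The signal amplitude of [7] is $A_v=\sqrt{q/p}\,A$.

Throughout, $\omega_0>0$ and $\alpha\ge0$ are fixed, $\omega_p$ lies in a fixed compact subset of $(0,\infty)$, and

$$0\le h\le\bar h<1,\qquad 0\le A\le\bar A,\qquad 0<\gamma_0\le\gamma\le\bar\kappa\,\Omega.\tag{2}$$

The bounds $\bar A$, $\gamma_0$ and $\bar\kappa$ are arbitrary. The positive constants $c$ and $C$, and the meaning of "large $\Omega$", may depend on these bounds but not on the parameter values within them.

Put $F(x)=x^3/3-x$, $k(t)=\omega_0^2(1+h\cos\omega_pt)$ and $G(t,x)=kx+\alpha x^3$. Then Eq. (1) is equivalent to

$$\dot x=v-\gamma F(x)+A\Omega\sin\Omega t,\qquad \dot v=-G(t,x).\tag{3}$$

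Let $\tau=\Omega t$ and $\kappa=\gamma/\Omega$. A prime on a function of $\tau$ denotes $d/d\tau$, and $\langle\cdot\rangle$ is the mean over $\tau$. We define the fast motion $X(\tau,s)$ as the $2\pi$-periodic solution of

$$X'=\kappa\,[\Phi(s)-F(X)]+A\sin\tau,\qquad \langle X\rangle=s,\qquad \Phi(s)=\langle F(X)\rangle.\tag{4}$$

Such families are the "fibres" used by Malta, Saldanha and Tomei for first-order equations [13]. Here they serve as coordinates for the second-order problem. At $\kappa=0$ we recover the inertial approximation $X=s-A\cos\tau$.

**Lemma 1.** *Problem (4) has a unique solution, which is analytic in $(s,A,\kappa)$. It satisfies $X(\tau,-s)=-X(\tau+\pi,s)$. In the range (2), $|X-s|\le C$ and $c\le X_s\le C$ for all real $s$.*

*Proof.* A periodic solution of $u'+d(\tau)u=\text{const}$ either has no zero or vanishes identically. Indeed, if the constant is nonzero, all zeros would be crossed in the same direction.

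Applied to the difference of two solutions, which has mean zero, this remark gives uniqueness and hence the symmetry. It also shows that the linearization of (4) on functions of mean zero is injective. Being Fredholm of index zero, the linearization is invertible.

Multiplying (4) by $X'$ gives $\langle X'^2\rangle=A\langle X'\sin\tau\rangle$. Hence $\langle X'^2\rangle\le A^2/2$ and $|X-s|\le\pi A/\sqrt2$. Continuation from $\kappa=0$ now gives existence and analyticity for all real $\kappa$.

Differentiating with respect to $s$, we get

$$X_s'+\kappa(X^2-1)X_s=\kappa\Phi'(s),\qquad\langle X_s\rangle=1,\tag{5}$$

so $X_s>0$ by the same remark. For $\kappa\ne0$ we have $(X^2-1)X_s=\Phi'(s)$ at the extrema of $X_s$. For large $|s|$ this gives $\max X_s/\min X_s\le2$. Compactness covers bounded $s$. ∎

Thus $x=X(\Omega t,s)$ is a global change of variable. It turns Eq. (3), without approximation, into

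$$X_s\,\dot s=v-\gamma\Phi(s),\qquad\dot v=-G(t,X).\tag{6}$$

To find the shape of $\Phi$, define

$$f(\tau)=X(\tau,0),\qquad K=1-\langle f^2\rangle .$$

We compare three solutions of (4), a device borrowed from the theory of Abel equations [14]. For $s\ne0$ let $u=X(\tau,s)-f$ and $\tilde u=f-X(\tau,-s)$. Both have the sign of $s$. Dividing the equations for $u$, $\tilde u$ and $u+\tilde u$ by these functions and averaging gives

$$\begin{aligned}\Phi\,\langle1/u\rangle&=-K+\langle fu+u^2/3\rangle,\\ \Phi\,\langle1/\tilde u\rangle&=-K+\langle-f\tilde u+\tilde u^2/3\rangle,\\ 2\Phi\,\langle1/(u+\tilde u)\rangle&=-K+\langle f(u-\tilde u)+(u^2-u\tilde u+\tilde u^2)/3\rangle.\end{aligned}$$

These hold for $\kappa\ne0$, and by continuity at $\kappa=0$. Add the first two and subtract the third. With $U=u/s$ and $\tilde U=\tilde u/s$, the result is

$$\Phi(s)=\frac{s}{\lambda_1}\Big(\frac{\lambda_2s^2}{3}-K\Big),\qquad\lambda_1=\Big\langle\frac{U^2+\tilde U^2}{U\tilde U(U+\tilde U)}\Big\rangle,\qquad\lambda_2=\langle U\tilde U\rangle.\tag{7}$$

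The functions $U$ and $\tilde U$ are averages of $X_s$ over intervals of $s$. Hence $\lambda_1$ and $\lambda_2$ are smooth, lie between positive constants, and equal $1$ at $\kappa=0$. Eq. (7) shows that $\Phi$ has the sign pattern of the van der Pol characteristic for every $\kappa$.

The function $f$ is antiperiodic, meaning $f(\tau+\pi)=-f(\tau)$, and it solves

$$f'+\kappa F(f)=A\sin\tau.\tag{8}$$

This scalar equation is a standard model of dynamic hysteresis [15]. We need the following property of it.

**Lemma 2.** *For $\kappa\ge0$ and $A>0$ we have $\partial_AK<0$. Moreover, $K$ vanishes at exactly one amplitude $A_c(\kappa)$, which is analytic in $\kappa$.*

*Proof.* We use a zero-counting remark. Suppose that $u$ and $r$ are antiperiodic, that $\pm u'+d(\tau)u=r$, and that $r$ has exactly one zero modulo $\pi$. Then so has $u$, because $ue^{\pm\int d}$ is strictly monotone between consecutive zeros of $r$.

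Writing (8) as $f'+\kappa(f^2/3-1)f=A\sin\tau$ shows that $f$ has one zero modulo $\pi$. The same is then true of the antiperiodic solution $u$ of $-u'+\kappa(f^2-1)u=f$. Call its zero $\tau_0$.

The operator $d/d\tau+\kappa(f^2-1)$ maps $\partial_Af$ to $\sin\tau$ and $f'$ to $A\cos\tau$. Integration by parts gives

$$\partial_AK=-2\langle u\sin\tau\rangle,\qquad A\langle u\cos\tau\rangle=\langle ff'\rangle=0.$$

Since $\langle u\sin(\tau-\tau_0)\rangle\ne0$, we conclude that $\partial_AK\neq0$. The sign is negative because $K=1$ at $A=0$ and $K<1$ for $A>0$.

Finally suppose that $K\ge0$. Multiplying (8) by $f$ gives $\kappa\langle f^4\rangle\le3(\kappa+A)$. Multiplying it by $\sin\tau$ then gives $A/2\le1+\kappa+\sqrt{\kappa(\kappa+A)/3}$, which fails for large $A$. So $K$ changes sign, and analyticity follows from the implicit function theorem. ∎

In particular, $K/(A_c-A)$ lies between positive constants in the range (2).

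At $A=A_c$ we have $\Phi'(0)=0$, so Eq. (5) can be integrated. With $\psi=\kappa\int_0^\tau(f^2-1)\,d\tau$, the values of $X_s$, $\lambda_1$ and $\lambda_2$ at $(s,A)=(0,A_c)$ are

$$\chi(\tau)=\frac{e^{-\psi}}{\langle e^{-\psi}\rangle},\qquad\Lambda=\langle\chi^{-1}\rangle=\langle e^{\psi}\rangle\langle e^{-\psi}\rangle\ge1,\qquad P=\langle\chi^2\rangle.\tag{9}$$

The numbers $\Lambda$ and $P$ depend on $\kappa$ alone.

## 3. Effective dynamics at arbitrary damping

The function $G(t,f(\tau))$ has zero mean in $\tau$. Let $J(t,\tau)$ be its primitive in $\tau$ with zero mean, and set

$$\sigma=\sqrt\gamma\,s,\qquad w=\sqrt\gamma\,(v+J/\Omega),\qquad\Gamma=\gamma K,\qquad\varepsilon=\frac{\sqrt\gamma}{\Omega}=\frac{\kappa}{\sqrt\gamma}\le\sqrt{\frac{\bar\kappa}{\Omega}}.$$

Eq. (6) becomes

$$\dot\sigma=a\,[w-\phi(\sigma)]+e_1,\qquad\dot w=-Q\sigma+e_2.\tag{10}$$

Here $a=1/X_s$, $e_1=-\varepsilon aJ$, $e_2=\varepsilon\,\partial_tJ$, and

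$$\phi=\frac{\sigma}{\lambda_1}\Big(\frac{\lambda_2\sigma^2}{3}-\Gamma\Big),\qquad Q=\frac{G(t,X)-G(t,f)}{s}.\tag{11}$$

By Lemma 1 and $\bar h<1$, we have $c\le a\le C$, $c\le Q\le C(1+\sigma^2)$ and $e_i=O(\varepsilon)$.

Each of $a$, $U$, $\lambda_1$ and $\lambda_2$ has the form $1+\kappa\times(\text{smooth function})$. For bounded $\sigma$, their $\sigma$-derivatives are therefore $O(\kappa/\sqrt\gamma)=O(\varepsilon)$.

**Lemma 3.** *Fix $L\ge0$. Let $\Gamma\le L$ and $n=\max(1,|\Gamma|)$. For large $\Omega$, every solution of (10) enters a compact, convex, forward invariant set $\mathcal B$ on which $|\sigma|\le C$ and $|w|\le Cn$. The constants may depend on $L$.*

*Proof.* We may assume $|e_i|\le1$. Choose $\ell$ so that $Q\ell\ge2$, and so that $\phi/\sigma\ge c(n+\sigma^2)$ for $|\sigma|\ge\ell$. For $|\sigma|\le\ell$ we then have $|\phi|\le Cn$. Next choose $m$ so that $ma\phi/\sigma\ge2Q$ for $|\sigma|\ge\ell$. Consider

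$$V=\max\{m|\sigma|,\ |w|-m\ell,\ |w-m\sigma|\}.$$

Up to a simultaneous change of sign of $\sigma$ and $w$, there are three cases.

- If $V=m\sigma$, then $w\le m(\sigma+\ell)$. The cubic growth of $\phi$ gives $\dot\sigma\le-1$ for large $V$.
- If $V=w-m\ell$, then $\sigma\ge\ell$, so $\dot w\le-1$.
- If $V=w-m\sigma$, then $w\ge0$ and $\sigma\le\ell$, and the derivative is $-Q\sigma+ma\phi-maw+O(1)$. For $|\sigma|\le\ell$ this is at most $Cn-cV$. For $\sigma<-\ell$ it is at most $-Q|\sigma|-maw+C\le C-cV$.

Hence $V$ decreases at a definite rate while $V\ge C_1n$. On $\{V\le C_1n\}$ we have $|w|\le Cn$. There the first equation of (10) makes $|\sigma|$ decrease at a definite rate while $|\sigma|\ge C_2$. Take $\mathcal B=\{V\le C_1n,\ |\sigma|\le C_2\}$. ∎

Now let $|\Gamma|\le L$, so that $|A-A_c|\le C/\gamma$. On a fixed neighbourhood of $\mathcal B$ we have $\kappa(|s|+|A-A_c|)=O(\varepsilon)$. Therefore, together with their $\sigma$-derivatives,

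$$a=\chi^{-1}+O(\varepsilon),\quad U=\chi+O(\varepsilon),\quad\lambda_1=\Lambda+O(\varepsilon),\quad\lambda_2=P+O(\varepsilon).\tag{12}$$

The definition of $\Phi$ gives $\langle X^3\rangle=3(s+\Phi)$. Hence

$$\langle Q\rangle\sigma=(k+3\alpha)\sigma+3\alpha\phi/\gamma$$

holds exactly.

Write (10), without $e_1$ and $e_2$, as $\dot z=Y(t,\tau,z)$. The derivatives of $Y$ in $t$ and $z$ are bounded uniformly in the range (2). The averaging substitution $z\mapsto z-\Omega^{-1}\int(Y-\langle Y\rangle)\,d\tau$ thus replaces $Y$ by $\langle Y\rangle$, with a $C^1$ error $O(1/\Omega)=O(\varepsilon)$. Inserting (12) and rescaling the new variables as $S=\sqrt P\,\sigma$ and $W=\Lambda\sqrt P\,w$, we obtain the following result.

**Theorem 1.** *Fix $L$, and let $|\Gamma|\le L$ and $\Omega$ be large. Every solution of (1) eventually lies in a fixed compact set of the $(S,W)$ plane. There it satisfies*

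$$\begin{aligned}\dot S&=W+\Gamma S-S^3/3+O(\varepsilon),\\ \dot W&=-(\tilde\omega^2+\Lambda\omega_0^2h\cos\omega_pt)S-(\alpha/\gamma)S^3+O(\varepsilon),\end{aligned}\tag{13}$$

*where*

$$\tilde\omega^2=\Lambda(\omega_0^2+3\alpha)-3\alpha K.\tag{14}$$

*The remainders are $O(\varepsilon)$ in $C^1$ and are quasi-periodic with frequencies $\omega_p$ and $\Omega$. The displacement is*

$$x=f(\Omega t)+\frac{\chi(\Omega t)}{\sqrt{P\gamma}}\,S+O(1/\Omega).$$

Without its remainders, (13) is a VMD equation for $S/\sqrt\gamma$. At $\kappa=0$ we have $\Lambda=P=1$, $K=1-A^2/2$ and $\tilde\omega^2=\omega_0^2+\tfrac32\alpha A^2$. This is the effective equation of [7].

## 4. RG flow at (1:2) subharmonic

To first order the RG flow agrees with the averaged equation [16]. We use the averaging form because it provides a remainder estimate. Let $\varpi=\omega_p/2$ and

$$\eta=\frac{\Lambda\omega_0^2h}{\omega_p},\quad\nu=\frac{\varpi^2-\tilde\omega^2}{\varpi},\quad b=\frac{3\alpha}{\gamma\varpi},\quad\mu=\frac\Gamma\eta,\quad\delta=\frac\nu\eta.\tag{15}$$

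We keep $\mu$ and $\delta$ bounded, take $h$ small, and assume $\varepsilon\le\eta^{3/2}$.

Put $B=\tfrac12(S-iW/\varpi)e^{-i\varpi t}$. Apart from the remainder in (13), $\dot B$ consists of linear terms with coefficients $O(\eta)$ and of cubic terms. Each is multiplied by a harmonic of $\varpi t$. In a fixed small disc, a substitution $B\mapsto B+O(\eta|B|+|B|^3)$ removes the oscillating terms and leaves

$$2\dot B=(\Gamma-i\nu)B+i\eta\bar B-(1-ib)|B|^2B+O\big((\eta+|B|^2)^2|B|+\varepsilon\big).\tag{16}$$

The derivative of this remainder is $O((\eta+|B|^2)^2+\varepsilon)$.

Every solution reaches this disc. Indeed, for $\eta=\varepsilon=0$ the energy $W^2/2+\tilde\omega^2S^2/2+\alpha S^4/(4\gamma)$ decreases whenever $S\ne0$. By LaSalle's principle, the compact set of Theorem 1 is then carried into half the disc in a bounded time. This persists for small $\eta$ and $\varepsilon$ by continuity. Inside the disc, (16) makes $|B|$ decrease until $|B|\le C\sqrt\eta$.

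With $\bar B=\sqrt\eta\,e^{-i\pi/4}Z$ and $T=\eta t/2$, every solution therefore eventually lies in a fixed bounded set. There it obeys

$$\frac{dZ}{dT}=(\mu+i\delta)Z+\bar Z-(1+ib)|Z|^2Z,\tag{17}$$

up to a $C^1$ error $O(h+\varepsilon h^{-3/2})$.

The form of (17) and its equilibria are classical [4,6]. The term $\bar Z$ makes the flow depend on the phase of $Z$, a dependence that is missing from the flow equations of [7].

The nonzero equilibria come in pairs $\pm Z$. Their values $\rho=|Z|^2$ are the positive roots of $|\mu+i\delta-(1+ib)\rho|=1$, namely

$$\rho_\pm=\frac{\mu+b\delta\pm\sqrt{1+b^2-(\delta-b\mu)^2}}{1+b^2}.\tag{18}$$

The divergence of (17) is $2\mu-4|Z|^2$. The Jacobian determinant is $\mu^2+\delta^2-1$ at the origin and $2\rho\,\partial_\rho|\mu+i\delta-(1+ib)\rho|^2$ at the other equilibria. Hence $\rho_-$ gives saddles, while $\rho_+$ gives sinks if $2\rho_+>\mu$ and sources if $2\rho_+<\mu$.

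Two thresholds result. The origin is a saddle when $h$ exceeds

$$h_1=\frac{1}{\Lambda\omega_0^2}\sqrt{4\Big(\tilde\omega^2-\frac{\omega_p^2}{4}\Big)^2+\gamma^2\omega_p^2K^2}.\tag{19}$$

By (14), $\varpi(\nu-b\Gamma)=\varpi^2-\Lambda(\omega_0^2+3\alpha)$. So nonzero equilibria exist when $h$ exceeds

$$h_0=\begin{cases}\dfrac{|\omega_p^2-4\Lambda(\omega_0^2+3\alpha)|}{2\Lambda\omega_0^2\sqrt{1+b^2}},&\Gamma+b\nu>0,\\[2mm] h_1,&\Gamma+b\nu\le0.\end{cases}\tag{20}$$

There are no pairs for $h<h_0$, two pairs for $h_0<h<h_1$, and one pair for $h>h_1$.

## 5. Parametric threshold and Hopf-induced limit cycle

We call *quenched* the quasi-periodic solution, with basic frequencies $\omega_p$ and $\Omega$, that continues the state $s=0$. Our first threshold result needs no smallness of $h$ or $\alpha$ beyond the standing assumptions.

**Theorem 2.** *There is a constant $C_0$ with the following property for large $\Omega$. If $|A-A_c(\kappa)|\ge C_0/\gamma$, then Eq. (1) has a quenched solution $x_*=f(\Omega t)+O(1/\Omega)$. For $A>A_c$ it attracts every solution exponentially. For $A<A_c$ it is exponentially repelling.*

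*Proof.* By Lemma 2, $n=|\Gamma|$ is as large as we wish once $C_0$ is large. Consider first a system

$$\dot\xi=a\zeta-d\xi+e_1,\qquad\dot\zeta=-Q\xi+e_2,\qquad a,\ Q,\ d/n\in[c_1,c_2],\tag{21}$$

whose coefficients depend on time in any way. Set $\vartheta=c_1/(2c_2)$ and

$$\|(\xi,\zeta)\|=\max\{|\xi|,\ (1-\vartheta/n)|\zeta|,\ |\zeta-\xi|\}.$$

We claim that, for large $n$, the upper derivative of this norm satisfies

$$D^+\|(\xi,\zeta)\|\le-\frac cn\|(\xi,\zeta)\|+|e_1|+|e_2|.\tag{22}$$

It suffices to take $e_i=0$ and, by symmetry, to check three cases.

- If the norm equals $\xi$, then $\zeta\le2\xi$ and $\dot\xi\le(2c_2-c_1n)\xi$.
- If it equals $(1-\vartheta/n)\zeta$, then $\xi\ge\vartheta\zeta/n$ and $\dot\zeta\le-c_1\vartheta\zeta/n$.
- If it equals $\zeta-\xi$, then $\zeta\ge0$ and $\xi\le\vartheta\zeta/n$. The derivative $(d-Q)\xi-a\zeta$ is at most $-c_1(\zeta-\xi)/2$ for either sign of $\xi$.

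This proves (22).

Now let $\Gamma<0$ and take $\mathcal B$ from Lemma 3 with $L=0$. On $\mathcal B$, Eq. (10) has the form (21) with $d=a\phi/\sigma$. By (22) and the first equation of (10), the convex set

$$\mathcal U=\{\|(\sigma,w)\|\le C_3n\varepsilon,\ |\sigma|\le C_4\varepsilon\}$$

is forward invariant if $C_3$ and then $C_4$ are chosen large.

The variational equation of (10) on $\mathcal B$ also has the form (21), with $e_i=0$. In it, $Q$ is replaced by $(k+3\alpha X^2)X_s$, and

$$d=a\phi'-a_\sigma(w-\phi)-\partial_\sigma e_1=\frac{an}{\lambda_1}+O(1+\varepsilon n).$$

Since $\mathcal B$ is convex and invariant, the flow contracts distances in it at rate $c/n$. Hence exactly one solution lies in $\mathcal U$ for all time, and it attracts all solutions exponentially. For it, $|s|\le C_4\varepsilon/\sqrt\gamma=C_4/\Omega$. The same uniqueness holds for all phases of the two drives, which makes this solution quasi-periodic.

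For $\Gamma>0$, reverse the signs of $t$ and $w$. This replaces $\phi$ by $-\phi$, and $-\phi/\sigma$ is comparable to $n$ for $|\sigma|\le1$. The invariance of $\mathcal U$ and the contraction near it follow as before, now in backward time. ∎

Inside the remaining window we use a standard persistence principle.

**(P)** Suppose that a smooth planar vector field has a bounded absorbing set. Suppose also that it has finitely many equilibria and periodic orbits, all hyperbolic, with no closed chain of connecting orbits. Add a quasi-periodic perturbation that is sufficiently small in $C^1$ on a large compact set. Then the equilibria continue to quasi-periodic solutions, and the periodic orbits to invariant tori, with unchanged stability. Every solution that stays in the compact set converges to one of these objects. Those converging to a non-attracting one form a set of measure zero.

The local statements are the persistence and stable manifold theorems [17]. For the global statement, take Conley's Lyapunov function [18]. It has distinct values on the listed objects and decreases strictly elsewhere. Outside small neighbourhoods of the objects it still decreases over unit time steps after perturbation. Each solution is thus eventually confined near one object, where the local theory applies. The required smallness is uniform on compact parameter sets.

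**Theorem 3.** *Fix $0<\Gamma_0<L$. Let $\Gamma_0\le|\Gamma|\le L$, and let $h$ and $1/\Omega$ be sufficiently small. If $A>A_c$, every solution of (1) converges to the quenched solution. If $A<A_c$, the quenched solution is repelling and every other solution converges to a single invariant torus. This torus continues the unique limit cycle of (13) with $h=\varepsilon=0$.*

*Proof.* For $h=\varepsilon=0$, Eq. (13) reads $\ddot S+(S^2-\Gamma)\dot S+\Pi'(S)=0$, where $\Pi=\tilde\omega^2S^2/2+\alpha S^4/(4\gamma)$. Here $\tilde\omega^2\ge\omega_0^2$, because $K\le1\le\Lambda$. The proof of Lemma 3 gives an absorbing set.

For $\Gamma<0$ the energy decreases, and the origin is a hyperbolic global sink.

For $\Gamma>0$ the origin is a source, so a periodic orbit exists. Let $E=\dot S^2/2+\Pi(S)-\Pi(\sqrt\Gamma)$. Then

$$\dot E+2(S^2-\Gamma)E=2(S^2-\Gamma)\,[\Pi(S)-\Pi(\sqrt\Gamma)]\ge0.$$

By Bendixson's criterion, any periodic orbit has a point with $S^2>\Gamma$, and $E>0$ there. Integrating over one period from that point gives $\oint(S^2-\Gamma)\,dt>0$. All periodic orbits are therefore hyperbolic and attracting. They surround the only equilibrium, so there is just one. Now apply (P) and Theorem 1. ∎

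For small $\Gamma>0$ this cycle has amplitude $2\sqrt\Gamma$ in $S$ to leading order, by (16) with $\eta=0$. The slow amplitude of $x$ is then $2\sqrt{K/P}$. Hence the bifurcation is supercritical for every $\kappa$.

We call *entrained* the two quasi-periodic solutions that continue the equilibria with $|Z|^2=\rho_+$. They have basic frequencies $\omega_p/2$ and $\Omega$, and the form

$$x=f(\Omega t)\pm2\sqrt{\frac{\eta\rho_+}{P\gamma}}\;\chi(\Omega t)\Big[\cos\Big(\frac{\omega_pt}{2}+\theta_0\Big)+o(1)\Big].$$

**Theorem 4.** *Let $(\mu,\delta,b)$ range over a compact set on which $\mu\ne0$ and $h\ne h_0,h_1$, and on which $2\rho_+\ne\mu$ whenever $h>h_0$. If $h$ and $\varepsilon h^{-3/2}$ are sufficiently small, Eq. (1) behaves as follows.*

*(a) Let $A>A_c$. For $h<h_0$, every solution converges to the quenched one. For $h_0<h<h_1$, the quenched solution and both entrained solutions are stable, and almost every solution converges to one of these three. For $h>h_1$, almost every solution converges to an entrained one.*

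*(b) Let $A<A_c$. For $h<h_0$, the phase of $Z$ slips by $2\pi$ infinitely often along every solution except the quenched one. For $h>h_0$ the entrained solutions exist, and they are stable exactly when $2\rho_+>\mu$.*

*(c) Let $A<A_c$, and let $(\mu,\delta)$ range over a compact set avoiding $\mu=0$, $|\delta|=1$ and $\mu^2+\delta^2=1$. Suppose that $b$ is also sufficiently small. For $h<h_0$, every solution except the quenched one converges to a single invariant torus. For $h>h_0$, almost every solution converges to an entrained one.*

*Proof.* By Section 4, every solution eventually obeys a small $C^1$ perturbation of (17) on a bounded set.

(a) Here $\mu<0$, so the divergence is negative. This excludes periodic orbits and closed chains of connecting orbits. The equilibria are hyperbolic and were classified after (18). Apply (P).

(b) For $h<h_0$ the origin is a source and the only equilibrium. All perturbed solutions but one eventually stay in a fixed compact annulus. Each orbit of (17) starting there tends to a periodic orbit around the origin. By compactness, its phase changes by more than $2\pi$ within a uniformly bounded time. The same then holds for the perturbed solutions. The statement for $h>h_0$ is the local part of (P).

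(c) Treat $b$ as part of the perturbation. For $b=0$ and $Z=\sqrt\rho\,e^{i\theta}$, Eq. (17) becomes

$$\frac{d\theta}{dT}=\delta-\sin2\theta,\qquad\frac{d\rho^{-1}}{dT}=2-2(\mu+\cos2\theta)\rho^{-1},$$

and $h_0/h=|\delta|$.

If $|\delta|<1$, every orbit off the two repelling rays of the phase equation tends to a sink with $\rho_+=\mu+\sqrt{1-\delta^2}$. The unstable manifolds of the saddles lie off these rays. So there are no periodic orbits and no closed chains.

If $|\delta|>1$, the phase rotates and $\oint\cos2\theta\,dT=0$. The linear equation for $\rho^{-1}$ then has a unique periodic solution, which is positive and attracts with exponent $-2\mu$.

In both cases (P) applies. ∎

Since $b=O(1/\gamma)$, part (c) applies whenever the damping is large, and in particular for any fixed $\kappa>0$.

## 6. Limiting cases and discussion

The behaviour of the thresholds is controlled by the two functions $A_c(\kappa)$ and $\Lambda(\kappa)$.

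**Theorem 5.** *For $\kappa>0$ we have $A_c>\sqrt2$, $A_c\ge2\kappa/3$ and $\Lambda>1$. As $\kappa\to0$,*

$$A_c^2=2+\frac{49}{81}\kappa^2+O(\kappa^4),\qquad\Lambda=1+\frac{\kappa^2}{8}+O(\kappa^4).$$

*As $\kappa\to\infty$,*

$$\frac{A_c}{\kappa}\to\frac23,\qquad\frac{\ln\Lambda}{\kappa}\to3\sin\frac{2\theta_*-\pi}{3}+\frac{3\sqrt3}{2}-\theta_*\approx1.21,$$

*where $\theta_*=\dfrac\pi4+\dfrac32\arcsin\dfrac{\pi}{3\sqrt3}$.*

*Proof.* Squaring (8) and averaging gives

$$A_c^2/2=\langle f'^2\rangle+\kappa^2\langle F(f)^2\rangle.\tag{23}$$

Wirtinger's inequality $\langle f'^2\rangle\ge\langle f^2\rangle=1$ yields $A_c>\sqrt2$. The Cauchy–Schwarz inequality in (9) yields $\Lambda>1$, since $\psi$ is not constant.

*Small $\kappa$.* Reversing $\tau$ reverses $\kappa$ in (8), so $A_c$ and $\Lambda$ are even in $\kappa$. At threshold,

$$f=-\sqrt2\cos\tau+\kappa\Big(-\frac{\sqrt2}{2}\sin\tau+\frac{\sqrt2}{18}\sin3\tau\Big)+O(\kappa^2).$$

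Hence $\langle f'^2\rangle-\langle f^2\rangle=\tfrac{2}{81}\kappa^2+O(\kappa^3)$, $\langle F(f)^2\rangle=\tfrac5{18}+O(\kappa)$ and $\psi=\tfrac\kappa2\sin2\tau+O(\kappa^2)$. Substitution in (23) and (9) gives the two expansions.

*Large $\kappa$: the amplitude.* Put $A=\beta\kappa$, so that $f'=\kappa[\beta\sin\tau-F(f)]$. If $\beta<2/3$, then $f'>0$ wherever $f=1$. An antiperiodic solution must then have $|f|<1$, so $K>0$. This proves $A_c\ge2\kappa/3$.

Now fix $\beta>2/3$ and let $\tau_1=\arcsin(2/(3\beta))$. The function $f$ is bounded uniformly in $\kappa$, since $F(f)=\beta\sin\tau$ at its extrema. On compact subintervals of $(\tau_1,\pi-\tau_1)$ we have $f'\ge c\kappa$ whenever $f\le2$. So $f\ge2$ on such subintervals for large $\kappa$. Afterwards $f$ cannot descend through $1$ before $\tau=\pi+\tau_1$. Since $f^2$ has period $\pi$, we get $K<0$ for large $\kappa$. Thus $A_c/\kappa\to2/3$.

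*Large $\kappa$: the stiffness factor.* At threshold, $\langle f'^2\rangle=-A_c\langle f\cos\tau\rangle\le A_c$. Hence $F(f)\to\tfrac23\sin\tau$ in $L^2$.

We also have $f''+\kappa(f^2-1)f'=A_c\cos\tau$. By the zero-counting remark in Lemma 2, $f$ increases on a half period $[\tau_m-\pi,\tau_m]$ ending at its maximum. Since $f''(\tau_m)\le0$, we may take $\tau_m\in[\pi/2,3\pi/2]$.

By Helly's theorem, along a subsequence $\tau_m\to\pi/2+\theta_*$ and $f\to f_\infty$ almost everywhere. The limit is nondecreasing on the limiting half period, satisfies $F(f_\infty)=\tfrac23\sin\tau$, and has $\langle f_\infty^2\rangle=1$.

On this half period, monotonicity places $f_\infty$ on the middle branch of the cubic where $\cos\tau<0$, and on an outer branch where $\cos\tau>0$. The condition $\langle f_\infty^2\rangle=1$ forces $\theta_*>0$. The outer branch must then be the lower one. With $\theta=\tau-\pi/2$, antiperiodicity gives

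$$f_\infty=\begin{cases}2\cos\dfrac{2\pi-\theta}{3},&0<\theta<\theta_*,\\[2mm] 2\cos\dfrac\theta3,&\theta_*<\theta<\pi.\end{cases}$$

The condition $\langle f_\infty^2\rangle=1$ now reads $3\sqrt3\sin(2\theta_*/3-\pi/6)=\pi$. It determines $\theta_*$, so the limit does not depend on the subsequence.

Finally, $\psi/\kappa$ converges uniformly to $\int_0^\tau(f_\infty^2-1)\,d\tau$. By (9) and Laplace's principle, $\kappa^{-1}\ln\Lambda$ tends to the difference between the maximum and minimum of this function. That difference is $\int_0^{\theta_*}(1-f_\infty^2)\,d\theta$, which equals the stated value. ∎

In the original variables, the quenching force is

$$g_c=\sqrt{q/p}\;\Omega^2A_c(\gamma q/\Omega).$$

For light damping this gives $A_v=\sqrt{2q/p}$, which agrees with [7] for $p=1$. For heavy damping and $p=q=1$ it gives $g_c\sim\tfrac23\gamma\Omega$, the value of [9,10]. The inertial approximation underestimates the required force for every $\kappa>0$, and by an unbounded factor as $\kappa$ grows.

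The factor $\Lambda$ arises because the fast response modulates the damping. Its origin is related to the effects of prescribed modulation in [12], but here the oscillator generates the modulation itself. It moves the centre of the subharmonic resonance to

$$\omega_p=2\sqrt{\Lambda(\omega_0^2+3\alpha)}.$$

This shift occurs even for $\alpha=0$, where the inertial approximation predicts none.

For $\Lambda=1$, Eq. (19) is the threshold $h_{th}$ of [7]. Theorem 4 shows that above the Hopf point it is the threshold for almost every solution to be entrained. Stable entrained oscillations can exist below it, down to $h_0$.

Moreover, $h_0$ is the minimum of $h_1$ over all smaller values of $K$. To see this, note that lowering $\Gamma$ by $r$ lowers $\nu$ by $br$, and that $h_0/h=\min_{\rho\ge0}|\mu+i\delta-(1+ib)\rho|$. Consequently, raising $A$ can lower $h_1$ but never lowers $h_0$. Indeed, $h_0$ is independent of $A$ as long as $\Gamma+b\nu>0$.

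The gap between the thresholds can be large. Take the parameters of [7], namely $\alpha=0.3$, $\gamma=0.1$, $\omega_0=1$ and $\omega_p=3$, with $\Lambda\approx1$. The asymptotic formulas give $h_0=0.7/\sqrt{37}\approx0.115$. By comparison, $h_1\approx0.86$ at $A=1.35$ and $h_1\approx0.48$ at $A=1.5$.

The results have some limits. The required size of $\Omega$ is not explicit and depends on $\bar\kappa$, so the limit $\kappa\to\infty$ is taken after $\Omega\to\infty$. Theorems 3 and 4 require weak parametric driving, whereas Theorems 1 and 2 do not. When $b$ is not small, Theorem 4(b) does not exclude tori that coexist with the entrained solutions.

## 7. Conclusion

We have replaced the inertial approximation for the fast-driven VMD oscillator by an exact partition of motion. It proves a sharp global quenching threshold for every finite ratio of damping to drive frequency, and this threshold joins the vibrational value $\sqrt2$ to the Cartwright–Littlewood value $2\kappa/3$. Near the threshold the slow motion is again a VMD oscillator, with a supercritical Hopf bifurcation and a stiffness enhanced by the factor $\Lambda(\kappa)$. For weak parametric driving this equation gives two entrainment thresholds, which we have shown to govern the original system.
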